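\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{{\cal R}}
\newcommand{\N}{{\cal N}}
\newcommand{\tF}{\tilde F}
\newcommand{\g}{{\sf g}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bx}{{\bf x}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{Multi-field DBI inflation: bulk forms to all orders and their imprint on the trispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The NS-NS and R-R bulk forms are known to drop out of the second- and third-order scalar actions of multi-field Dirac-Born-Infeld (DBI) inflation. We determine exactly how far this cancellation extends at tree level, with gravity included and for any background. For one or two fields it holds to all orders. For more fields it fails at an order that can be read off from the Taylor expansion of the fluxes about the trajectory, and which is generically four. We derive the complete flux contribution to the trispectrum. It consists of the exchange of the brane photon, sourced by the three-form fluxes, and of a contact term due to the magnetic five-form flux. For massless entropy modes in the de Sitter limit we evaluate it in closed form, and find a parity-odd part when there are at least four fields. Finally, we show that the correction to the curvature trispectrum always vanishes in equilateral configurations, but is non-zero elsewhere when entropy modes of different masses feed the curvature perturbation.
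\end{abstract}

\newpage

\section{Introduction}

The motion of a D3-brane in a warped compactification provides a mechanism for inflation in which the interactions of the perturbations are largely fixed by geometry \cite{ST,AST}. The brane can move in six compact directions, so that DBI inflation is naturally a {\it multi-field} scenario \cite{spin}. Its spectrum and bispectrum were obtained in \cite{LRST,AMK} from an action that contains only the induced metric and a potential.

The brane also couples to the bulk form fields that support the throat, and it carries a $U(1)$ gauge field. Langlois, Renaux-Petel and Steer \cite{LRS} included these fields and showed that, once the gauge field constraint is solved, they cancel from the scalar action at second and third order. The trispectrum was subsequently computed without the forms \cite{GH,MAKT,MAK,RP}, with explicit results for two fields. To our knowledge, it has remained open whether the cancellation persists beyond third order, and hence whether those trispectra are complete.

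In this paper we answer the question at every order. We associate with the fluxes a number $n_*\geq 4$, defined in Eq.~(\ref{nstar}), and show that all tree-level correlators with fewer than $n_*$ points are independent of the forms, whereas those with $n_*$ points are not. The result of \cite{LRS} corresponds to the inequality $n_*\geq4$. For two fields $n_*=\infty$, while for three or more fields $n_*=4$ generically. In the latter case we compute the missing part of the trispectrum.

Several of our ingredients are known. The pull-backs of the three-form fluxes act as electric and magnetic currents on a D3-brane, and are mixed by its $SL(2,\mathbb{R})$ duality \cite{duality}. Expanding a two-form coupling in terms of its field strength is a standard step for sigma models with torsion \cite{BCZ}. The coupling to the magnetic five-form flux, which was not included in \cite{LRS}, is the Wess-Zumino term studied in \cite{TZ}. On the cosmological side, parity-odd trispectra are restricted by no-go theorems \cite{LTWX,CJPS}, and Ref.~\cite{CJPS} showed that a contact interaction with three spatial derivatives evades them. Our five-form term is of that type. The parity-odd photon exchange found below is a different effect. In contrast with axion models \cite{axion}, it arises at tree level and needs no amplification of the gauge field.

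The paper is organized as follows. In Sec.~\ref{sec:action} we write the action in terms of the fluxes alone, and in Sec.~\ref{sec:background} we recall what is needed about the background and the linear modes. The all-order result and the fourth-order action are derived in Sec.~\ref{sec:nonlinear}. The trispectrum is computed in Sec.~\ref{sec:NG}, and its size in a warped throat is discussed in Sec.~\ref{sec:throat}. We conclude in Sec.~\ref{sec:conclusion}.

\section{The effective action in terms of the fluxes}
\label{sec:action}

We use the setting of \cite{LRS}. A probe D3-brane of tension $T_3$, coupled to four-dimensional Einstein gravity, moves in the geometry
\be
\dd s^2=h^{-1/2}g_{\mu\nu}\dd x^\mu \dd x^\nu+h^{1/2}\tilde g_{IJ}\dd y^I\dd y^J .
\ee
Its position defines the fields $\phi^I=\sqrt{T_3}\,y^I$, with field space metric $G_{IJ}=e^{-\Phi}\tilde g_{IJ}$ and warp function $f=e^{\Phi}h/T_3$. In an $\N$-field model the brane is confined to an $\N$-dimensional submanifold, to which all bulk fields are restricted.

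The dilaton $\Phi$, the axion $C_0$ and the two-forms $B_2$, $C_2$ are fixed smooth fields on the compact space. For the four-form we write $C_4={\cal V}\epsilon_4+C_4^{\rm int}$, where $\epsilon_4$ is the spacetime volume form. The first term contributes to the potential. The second has only compact indices and was set to zero in \cite{LRS}, but it is required by the self-duality of the five-form and will matter at fourth order.

To lighten the formulae, we absorb a factor $\sqrt{T_3}$ in $B_2$ and $C_2$, a factor $T_3$ in $C_4^{\rm int}$, and a factor $2\pi\alpha'\sqrt{T_3}$ in the brane gauge field $A$. Apart from the potential, the brane action is then the sum of
\begin{align}
S_{\rm DBI}&=-T_3\int \dd^4x\,e^{-\Phi}\sqrt{-\det\big(\hat\gamma_{\mu\nu}+\F_{\mu\nu}/\sqrt{T_3}\big)}\,,\\
S_{\rm WZ}&=-\int\Big(\hat C_4^{\rm int}+\hat C_2\wedge\F+\tfrac12C_0\,\F\wedge\F\Big),
\end{align}
where $\F=\hat B_2+\dd A$, hats denote pull-backs and $\hat\gamma$ is the induced metric. With these sign conventions the fluxes on the compact space are
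\be
H_3=\dd B_2,\quad F_3=\dd C_2,\quad \tF_3=F_3+C_0H_3,\quad \tF_5=\dd C_4^{\rm int}+C_2\wedge H_3 ,
\ee
so that $\dd\tF_5=F_3\wedge H_3$.

We expand about a homogeneous trajectory, $\phi^I=\bar\phi^I(t)+Q^I$, and introduce the interpolation $\phi_u=\bar\phi+uQ$ with $0\leq u\leq1$. For a form $X$ on field space, let $X_u$ be its pull-back by $\phi_u$, and $(\iota X)_u$ the pull-back of its contraction with $Q^I$ on the first index. Cartan's formula reads
\be
\partial_uX_u=(\iota\,\dd X)_u+\dd(\iota X)_u .
\label{cartan}
\ee
Since $\bar\phi$ depends only on time, $X_u$ vanishes at $u=0$ if $X$ has degree two or more.

\subsection{DBI action}

Let us define the spacetime forms
\be
\beta_u=\int_0^u\dd v\,(\iota H_3)_v,\qquad
\kappa_u=\int_0^u\dd v\,(\iota F_3)_v,\qquad
\Omega=\int_0^1\dd v\,(\iota \tF_5)_v ,
\label{defs}
\ee
and write $\beta=\beta_1$, $\kappa=\kappa_1$. Integrating Eq.~(\ref{cartan}) for $X=B_2$ gives the exact relation
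\be
\F=\dd\A+\beta,\qquad \A\equiv A+\int_0^1\dd u\,(\iota B_2)_u .
\label{shift}
\ee
The change of variable $A\to\A$ is a shift with unit Jacobian, which does not affect correlators of the scalars and of the metric. At first order, $\A_0$ is proportional to the combination called $\Lambda$ in \cite{LRS}. The DBI determinant is even in $\F$, as one sees by transposition.

\subsection{WZ action}

Set $\F_u=\dd\A+\beta_u$, which satisfies $\dd\F_u=(H_3)_u$. Writing $\simeq$ for equality up to an exact form, we have $\dd(\iota C_2)_u\wedge\F_u\simeq(\iota C_2)_u\wedge (H_3)_u$. Therefore
\begin{align}
\partial_u\big[(C_4^{\rm int})_u+(C_2)_u\wedge\F_u\big]
&\simeq\big(\iota\,\dd C_4^{\rm int}+\iota C_2\wedge H_3+C_2\wedge\iota H_3\big)_u+(\iota F_3)_u\wedge\F_u\nonumber\\
&=(\iota\tF_5)_u+(\iota F_3)_u\wedge\F_u ,
\end{align}
and integration over $u$ yields
\be
\hat C_4^{\rm int}+\hat C_2\wedge\F\simeq\Omega+\kappa\wedge\dd\A+\int_0^1\dd u\,\partial_u\kappa_u\wedge\beta_u .
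\ee
On a slice of constant time the discarded terms contain no time derivatives. They multiply the wavefunction by a phase and leave the field correlators unchanged.

\subsection{Full action}

Collecting these results, we obtain
\begin{align}
S=S_0[g,\phi]-\int\Big[&\tfrac12e^{-\Phi}\F\wedge*\F+\tfrac12C_0\,\F\wedge\F+{\cal O}(\F^4)\nonumber\\
&+\kappa\wedge\dd\A+\Omega+\int_0^1\dd u\,\partial_u\kappa_u\wedge\beta_u\Big],
\label{full}
\end{align}
with $\F=\dd\A+\beta$. The Hodge dual is that of $\hat\gamma$, and ${\cal O}(\F^4)$ stands for the higher Born-Infeld terms. Here $S_0$ is the usual multi-field DBI action \cite{LRST}, including gravity, with the same $f$, $G_{IJ}$ and potential. By the effect of the forms we always mean the difference between the predictions of $S$ and of $S_0$. Equation~(\ref{full}) holds to all orders in $Q^I$, and it involves $B_2$, $C_2$ and $C_4^{\rm int}$ only through the fluxes.

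\section{Background evolution and linear perturbations}
\label{sec:background}

The background is any spatially flat solution of $S_0$, with scale factor $a$, Hubble rate $H$ and
\be
\dot\sigma^2\equiv G_{IJ}\dot{\bar\phi}^I\dot{\bar\phi}^J\neq0,\qquad c_s^2=1-f\dot\sigma^2 .
\ee
As noted in \cite{LRS}, the induced metric is conformal to $-\dd\eta^2+\dd\bx^2$, where $a\,\dd\eta=c_s\dd t$. A prime will denote $\dd/\dd\eta$. We work in the spatially flat gauge and in the adiabatic vacuum, with the usual $i\epsilon$ prescription.

The linear scalar and tensor modes are those of $S_0$. With ${\bf E}=\bm{\A}'-\nabla\A_0$ and ${\bf B}=\nabla\times\bm{\A}$, the free photon Lagrangian is $\frac12e^{-\Phi}({\bf E}^2-{\bf B}^2)-C_0{\bf E}\cdot{\bf B}$. In the Coulomb gauge, its mode functions of helicity $\lambda=\pm1$ and momentum $\bq$ obey
\be
(e^{-\Phi}A_\lambda')'+(e^{-\Phi}q^2-\lambda qC_0')A_\lambda=0,\qquad
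e^{-\Phi}(A_\lambda A_\lambda^{*\prime}-A_\lambda^*A_\lambda')=i .
\label{photon}
\ee
The polarization vectors satisfy $i\bq\times{\bf e}^\lambda=\lambda q\,{\bf e}^\lambda$, ${\bf e}^\lambda(-\bq)={\bf e}^\lambda(\bq)^*$ and
\be
e_i^\lambda e_j^{\lambda*}=\tfrac12\big(\delta_{ij}-\hat q_i\hat q_j-i\lambda\,\epsilon_{ijk}\hat q_k\big).
\label{pol}
\ee

\section{Dynamics of non-linear perturbations}
\label{sec:nonlinear}

Choose coordinates $(\phi^\parallel,\phi^m)$ in which the trajectory is $\phi^m=0$, and Taylor expand a form $X$ in the transverse coordinates. Assign weight one to each $\phi^m$ and each $\dd\phi^m$, and weight zero to $\phi^\parallel$ and $\dd\phi^\parallel$. Let $w(X)$ be the lowest weight that occurs somewhere along the trajectory, with $w(X)=\infty$ if there is none. A change of adapted coordinates cannot lower a weight, so $w(X)$ is intrinsic. We define
\be
w_3=\min\{w(H_3),w(F_3)\},\qquad w_5=w(\tF_5),\qquad n_*=\min\{2w_3,\,w_5\}.
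\label{nstar}
\ee
A form contains $\dd\phi^\parallel$ at most once. Hence $w_3\geq2$, $w_5\geq4$ and $n_*\geq4$.

\subsection{Cancellation below order $n_*$}
\label{sec:below}

In Eq.~(\ref{defs}), every $\phi^m$ or $\dd\phi^m$ produces one factor $Q^m$ or $\dd Q^m$. Thus $\beta$ and $\kappa$ are of order at least $w_3$ in $Q$, and $\Omega$ is of order at least $w_5$. The vertices of $S-S_0$ in Eq.~(\ref{full}) then fall into three classes:
\begin{itemize}
\item[(a)] no photon leg, and at least $n_*$ scalar legs;
\item[(b)] one photon leg, and at least $w_3$ scalar legs;
\item[(c)] two or more photon legs.
\end{itemize}
Here $\A_0$ counts as a photon leg. Like the lapse and the shift, it is treated as a field with an instantaneous propagator. There is no quadratic mixing between the photon and the other fields, because $w_3\geq2$.

Consider a connected tree diagram with $n$ external scalars or gravitons. If it contains a vertex of class (a), then $n\geq n_*$. If it contains a photon line, take a maximal connected set of photon lines. This set is itself a tree, so it has at least two end points. There are no external photons, so these are vertices of class (b). Their scalar legs, at least $2w_3$ in number, lead to disjoint branches, each of which contains an external point. Again $n\geq n_*$.

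We conclude that {\it all tree-level scalar and tensor correlators with fewer than $n_*$ points are exactly those of $S_0$}. The same holds for non-linear observables such as the curvature perturbation, since an insertion of a composite operator is one more vertex of the tree. For $n=n_*$ every branch must be a single propagator. The only new diagrams are then one vertex of class (a), or two vertices of class (b) joined by a photon, all taken at lowest order in $Q$.

For $\N\leq2$ there are no three-forms or five-forms on field space, and $n_*=\infty$. Thus {\it in one- and two-field models the bulk forms cancel from every tree-level scalar and tensor correlator}. In particular, the two-field trispectra of \cite{GH,MAKT,MAK,RP} receive no correction.

\subsection{Absence of cancellation at order $n_*$}

Suppose now that $n_*$ is finite. The new diagrams define a term $\Delta S[Q_+,Q_-]$ of order $n_*$ in the closed-time-path effective action of the scalars. The change in the connected $n_*$-point functions at unequal times is $\Delta S$ with free propagators attached, and $\Delta S$ is recovered from it by applying the linear field operator to each leg. It is therefore enough to show that $\Delta S\neq0$. We take $Q_-=0$, and $Q_+=Q$ transverse and of compact support.

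We will use the following fact. If the pull-back of a form of degree at most four vanishes for all values of $Q^m$ and $\partial_\mu Q^m$, then the form vanishes. Indeed, setting $\dot Q^m=0$ shows that its components with an index $\parallel$ are zero, and the others are then tested by the four arbitrary vectors $\partial_\mu Q^m$.

Assume first that $w_5<2w_3$, so that $\Delta S=-\int\Omega$ at order $w_5$. The operator $\dd$ preserves weight, and $\dd\tF_5=F_3\wedge H_3$ has weight at least $2w_3$. The part $X$ of $\tF_5$ of weight $w_5$ is therefore closed, and hence exact near the trajectory. By Eq.~(\ref{cartan}), the variation of $\Delta S$ is $-\int\delta Q^m\,\widehat{\iota_mX}$, where $\iota_m$ is the contraction with $\partial/\partial\phi^m$. If it vanished identically we would have $\iota_mX=0$ for all $m$, and so $X=0$, which is a contradiction.

Assume next that $2w_3\leq w_5$. The vertex of class (b) is the part of order $w_3$ of
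\be
S_1=-\int\big(\beta\wedge{\cal G}+\kappa\wedge\dd\A\big),\qquad {\cal G}\equiv e^{-\Phi}*\dd\A+C_0\,\dd\A ,
\ee
where $\Phi$, $C_0$ and $*$ take their background values. The free Maxwell equation is $\dd{\cal G}=0$. Photon exchange contributes $\frac i2\langle{\rm T}S_1^2\rangle$ to $\Delta S$, where the average is over the free photon, while local and instantaneous terms are real. As usual for an influence functional \cite{FV}, it follows that
\be
\Im\Delta S=\tfrac12\langle S_1^2\rangle .
\ee
The right-hand side is a sum of squared moduli over photon modes. It vanishes only if $S_1$ vanishes on every solution of the free Maxwell equation.

Suppose that this were so for every $Q$. Up to exact forms, $\beta$ and $\kappa$ are $\hat B_2$ and $\hat C_2$, with variations $\delta Q^m\,\widehat{\iota_mH_3}$ and $\delta Q^m\,\widehat{\iota_mF_3}$. Since ${\cal G}$ and $\dd\A$ are closed,
\be
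\delta S_1=-\int\delta Q^m\Big(e^{-\Phi}*\widehat{\iota_mH_3}+C_0\,\widehat{\iota_mH_3}+\widehat{\iota_mF_3}\Big)\wedge\dd\A ,
\ee
where only the parts of weight $w_3$ are kept. The value of $\dd\A$ at a given point is arbitrary, so the bracket must vanish for all $Q$ and $\partial_\mu Q$. Now reverse the sign of $\partial_iQ$. The pull-backs transform as two-forms under spatial inversion, whereas the Hodge dual acquires an additional sign. The first term must then vanish separately from the other two. Hence the parts of weight $w_3$ of both $H_3$ and $F_3$ vanish, contrary to the definition of $w_3$.

We have thus shown that {\it $n_*$ is exactly the lowest order at which the forms modify a tree-level scalar correlator}. In particular, $n_*=4$ if and only if one of $H_3$, $F_3$ and $\tF_5$ has a non-zero contraction with the brane velocity somewhere on the trajectory. This is the generic situation for $\N\geq3$. The general argument concerns correlators at unequal times; for $n_*=4$, we show in Sec.~\ref{sec:NG} that the effect also reaches equal-time correlators at the end of inflation.

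\subsection{Fourth-order action}

Let an index $0$ on a flux denote contraction with $\bar\phi^{I\prime}$, for example $H_{0JK}=\bar\phi^{I\prime}H_{IJK}$, and define
\begin{gather}
{\bf P}=\tfrac12H_{0JK}Q^J\nabla Q^K,\qquad {\bf M}=\tfrac12\tF_{0JK}Q^J\nabla Q^K,\nonumber\\
W=\tfrac1{24}\tF_{0JKLM}\,\epsilon_{ijk}\,Q^J\partial_iQ^K\partial_jQ^L\partial_kQ^M .
\end{gather}
By antisymmetry, only entropy perturbations appear in these expressions. The lowest terms of Eq.~(\ref{defs}) are
\be
\beta=-P_i\,\dd\eta\wedge\dd x^i,\qquad \kappa+C_0\beta=-M_i\,\dd\eta\wedge\dd x^i,\qquad \Omega=-W\,\dd\eta\,\dd^3x ,
\ee
with $\dd\eta\wedge\dd x^1\wedge\dd x^2\wedge\dd x^3$ positively oriented. The products $\beta\wedge\beta$ and $\partial_u\kappa_u\wedge\beta_u$ vanish at fourth order, because both factors contain $\dd\eta$. The terms of Eq.~(\ref{full}) that matter for the trispectrum are therefore
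\be
S-S_0\supset\int\dd\eta\,\dd^3x\Big\{\tfrac12e^{-\Phi}\big[({\bf E}-{\bf P})^2-{\bf B}^2\big]-C_0\,{\bf E}\cdot{\bf B}+{\bf M}\cdot{\bf B}+W\Big\}.
\ee
The entropy modes act as an electric polarization and a magnetization of the brane. The $\A_0$ constraint removes the longitudinal part of ${\bf P}$ but leaves its transverse part ${\bf P}_T$, and the interactions become
\be
S_{\rm int}=\int\dd\eta\,\dd^3x\Big[-e^{-\Phi}\bm{\A}'\cdot{\bf P}+{\bf B}\cdot{\bf M}+\tfrac12e^{-\Phi}{\bf P}_T^2+W\Big].
\label{S4}
\ee
The last two terms are the correction to the fourth-order scalar action. The mechanism of \cite{LRS} fails here because $\nabla\times{\bf P}=\frac12H_{0JK}\nabla Q^J\times\nabla Q^K$ does not vanish.

The photon momentum is $\bm{\Pi}=e^{-\Phi}(\bm{\A}'-{\bf P}_T)-C_0{\bf B}$, and Eq.~(\ref{S4}) contains no $Q'$. In the Legendre transform the term ${\bf P}_T^2$ cancels, and the interaction picture Hamiltonian is
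\be
H_{\rm int}=\int\dd^3x\,\big[e^{-\Phi}\bm{\A}'\cdot{\bf P}-{\bf B}\cdot{\bf M}-W\big].
\label{Hint}
\ee
No slow-roll or small sound speed approximation has been made.

\section{Non-Gaussianities}
\label{sec:NG}

\subsection{General background}

Let ${\cal O}_a$, $a=1,\dots,4$, be scalar observables at a time $\eta_e$. We write the change in their connected four-point function as $(2\pi)^3\delta(\sum\bk_a)\,\Delta T$. By Sec.~\ref{sec:below}, it depends only on the linear correlators
\be
\langle{\cal O}_a(\bk_a)\,Q^J(\eta,\bx)\rangle=U_a^J(\eta)\,e^{-i\bk_a\cdot\bx},
\ee
where $U_a^J$ depends on the modulus $k_a$ and includes any mixing between adiabatic and entropy modes. We also define
\be
\bq=\bk_1+\bk_2,\qquad \chi=\bk_1\cdot\bk_3-(\bk_1\cdot\hat\bq)(\bk_3\cdot\hat\bq),\qquad \Upsilon=\bk_1\cdot(\bk_2\times\bk_3).
\ee
The triple product $\Upsilon$ is parity-odd and totally antisymmetric in the four momenta.

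A photon mode enters Eq.~(\ref{Hint}) through the combination
\be
V^\lambda_{JK}(\eta)=e^{-\Phi}H_{0JK}A_\lambda'-\lambda q\,\tF_{0JK}A_\lambda .
\ee
Contracting ${\cal O}_1{\cal O}_2$ with one cubic vertex gives $i(\bk_1\cdot{\bf e}^\lambda)U_1^JU_2^K$, and contracting ${\cal O}_3{\cal O}_4$ with the other gives $i(\bk_3\cdot{\bf e}^{\lambda*})U_3^LU_4^M$. By Eq.~(\ref{pol}), the product of the two prefactors is $-\frac12(\chi+i\lambda\Upsilon/q)$. Second-order in-in perturbation theory \cite{Weinberg} then gives, for this pairing,
\begin{align}
T_{12|34}=\sum_\lambda\Big(\chi+\frac{i\lambda\Upsilon}{q}\Big)\,\Re\!\int^{\eta_e}\!\!\dd\eta\int^{\eta_e}\!\!\dd\tilde\eta\;
&\Big[U_1^JU_2^K(\eta)\,D^{{\rm F}\lambda}_{JKLM}-\big(U_1^JU_2^K(\eta)\big)^*D^\lambda_{JKLM}\Big]\nonumber\\
&\times U_3^LU_4^M(\tilde\eta),
\label{Tex}
\end{align}
where $D^\lambda_{JKLM}=V^\lambda_{JK}(\eta)V^{\lambda*}_{LM}(\tilde\eta)$ and $D^{\rm F}=\theta(\eta-\tilde\eta)D+\theta(\tilde\eta-\eta)D^*$. The 24 contractions with $W$ are equal and add up to $-i\Upsilon\tF_{0JKLM}U_1^JU_2^KU_3^LU_4^M$, so that
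\be
T_W=2i\Upsilon\int^{\eta_e}\dd\eta\,\tF_{0JKLM}\,\Im\big[U_1^JU_2^KU_3^LU_4^M\big].
\label{TW}
\ee
The complete tree-level effect of the forms on the trispectrum is
\be
\Delta T=T_{12|34}+T_{13|24}+T_{14|23}+T_W .
\label{total}
\ee

If the four observables are identical, $U_a^J=U_b^J$ whenever $k_a=k_b$. By antisymmetry, $T_{12|34}$ then vanishes for $k_1=k_2$ or $k_3=k_4$, and $T_W$ vanishes if any two moduli coincide. Hence {\it on any background, the correction to the curvature trispectrum vanishes when three of the $k_a$ are equal}. An amplitude defined in an equilateral configuration is blind to the fluxes.

\subsection{Entropy perturbations}
\label{sec:entropy}

To evaluate the integrals we now take the de Sitter limit, in which $H$, $c_s$, $\Phi$ and $C_0$ are constant and $\eta=-c_s/(aH)$. We assume that the entropy modes $Q^m$, in a parallel-transported orthonormal basis, are decoupled from each other and from the adiabatic mode before $\eta_e$. We also take as constant their masses $\mu_m$ and the couplings
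\be
\g_{mn}=\frac{e^{\Phi/2}}{H}\,\dot{\bar\phi}^I\big(\tF_{Imn}+ie^{-\Phi}H_{Imn}\big),\qquad
\omega_{mnpr}=\frac{1}{H}\,\dot{\bar\phi}^I\tF_{Imnpr}.
\ee
Equation~(\ref{photon}) gives $A_\lambda=e^{\Phi/2}e^{-iq\eta}/\sqrt{2q}$, and therefore
\be
V^+_{mn}=\sqrt{\frac q2}\,\frac{e^{-iq\eta}}{\eta}\,\g_{mn},\qquad
V^-_{mn}=-\sqrt{\frac q2}\,\frac{e^{-iq\eta}}{\eta}\,\g^*_{mn}.
\label{Vpm}
\ee
The two helicities have the same mode function but complex conjugate couplings.

The entropy mode functions are $\frac{\sqrt\pi H}{2c_s}(-\eta)^{3/2}H^{(1)}_{\nu_m}(-k\eta)$, with $\nu_m^2=\frac94-\mu_m^2/H^2$. We consider light fields, $0\leq\Delta_m<\frac12$ with $\Delta_m=\frac32-\nu_m$, and denote by $P_m(k)\propto k^{-2\nu_m}$ their spectra at $\eta_e$. Neglecting positive powers of $k|\eta_e|$, the only component of $U$ for ${\cal O}=Q^m$ is
\be
U^m(\eta)=e^{-i\pi\Delta_m/2}\,y_m(k,-i\eta),\qquad
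y_m(k,z)=\frac{H}{c_s}\sqrt{\frac{P_m(k)}{\pi}}\;z^{3/2}K_{\nu_m}(kz).
\ee
For $\eta>\tilde\eta$ the integrand of Eq.~(\ref{Tex}) is proportional to $\Im[U_1U_2(\eta)]$, and for $\eta<\tilde\eta$ its real part is proportional to $\Im[U_3U_4(\tilde\eta)]$. These factors, like the imaginary part in Eq.~(\ref{TW}), vanish faster than the square of the time argument. To the same accuracy we can therefore extend the integrals to $\eta=0$.

For ${\cal O}_a=Q^{m_a}$, let
\be
\Xi=\g_{m_1m_2}\g^*_{m_3m_4},\qquad Y_{ab}(z)=y_{m_a}(k_a,z)\,y_{m_b}(k_b,z),
\ee
and $\theta_\pm=\frac\pi2\big[(\Delta_{m_1}+\Delta_{m_2})\pm(\Delta_{m_3}+\Delta_{m_4})\big]$. For positive masses the two terms in Eq.~(\ref{Tex}) converge separately. We rotate the contours, as in \cite{LTWX,CJPS}, setting $\eta=iz$ for a vertex that carries $UU$ and $\eta=-iz$ for one that carries $(UU)^*$. The $y_m$ are then real. For $\lambda=+1$, the first term has the factor $e^{-i\theta_+}\Xi$ if $z<\tilde z$ and $e^{-i\theta_+}\Xi^*$ if $z>\tilde z$, and the second has $e^{i\theta_-}\Xi$. For $\lambda=-1$, $\Xi$ and $\Xi^*$ are exchanged. The sum over helicities is
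\be
T_{12|34}=q\chi\,I_{\rm e}\,\Re\Xi+i\Upsilon\,I_{\rm o}\,\Im\Xi ,
\label{Tmass}
\ee
with
\begin{align}
I_{\rm e}&=\iint_0^\infty\frac{\dd z\,\dd\tilde z}{z\tilde z}\,Y_{12}(z)Y_{34}(\tilde z)\Big[\cos\theta_+\,e^{-q|z-\tilde z|}-\cos\theta_-\,e^{-q(z+\tilde z)}\Big],\\
I_{\rm o}&=\iint_0^\infty\frac{\dd z\,\dd\tilde z}{z\tilde z}\,Y_{12}(z)Y_{34}(\tilde z)\Big[\sin\theta_+\,{\rm sgn}(\tilde z-z)\,e^{-q|z-\tilde z|}+\sin\theta_-\,e^{-q(z+\tilde z)}\Big].
\end{align}
In the same way,
\be
T_W=-2i\Upsilon\,\omega_{m_1m_2m_3m_4}\sin\theta_+\int_0^\infty\frac{\dd z}{z}\,Y_{12}Y_{34}.
\label{TWmass}
\ee
An $SL(2,\mathbb{R})$ transformation multiplies $\g_{mn}$ by a phase and leaves $\omega$ unchanged. The result is thus duality invariant, which is a check since the action (\ref{full}) treats $H_3$ and $F_3$ quite differently.

For massless fields, with $P(k)=H^2/(2c_s^2k^3)$, the integrals can be done explicitly. Since Eqs.~(\ref{Tex}) and (\ref{TW}) converge as a whole, we may multiply $\g$ by $(-\eta)^\delta$ and $\omega$ by $(-\eta)^{2\delta}$, and let $\delta\to0^+$. Then $\theta_+=\pi\delta$, $\theta_-=0$ and
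\be
Y_{12}=P(k_1)P(k_2)\,z^\delta\,{\cal D}_{12}\,e^{-xz},\qquad {\cal D}_{12}=1-x\partial_x+k_1k_2\,\partial_x^2 ,
\ee
evaluated at $x=k_1+k_2$. The same holds for $Y_{34}$, with ${\cal D}_{34}$ acting on $\tilde x=k_3+k_4$. It is enough to integrate the exponentials and to apply these operators afterwards, at fixed $q$.

We split the kernel of $I_{\rm e}$ as
\be
\cos\pi\delta\,\big[e^{-q|z-\tilde z|}-e^{-q(z+\tilde z)}\big]-(1-\cos\pi\delta)\,e^{-q(z+\tilde z)} .
\ee
The second part gives $-(1-\cos\pi\delta)\Gamma(\delta)^2[(x+q)(\tilde x+q)]^{-\delta}\to-\pi^2/2$. The first converges at $\delta=0$ and tends to zero for large $x$ or $\tilde x$. Applying $\partial_x\partial_{\tilde x}$ to it leaves an elementary integral, equal to $2q/[(x+\tilde x)(x+q)(\tilde x+q)]$. The total is therefore $-{\cal E}$, where
\be
\partial_{\tilde x}{\cal E}=\frac{2q}{\tilde x^2-q^2}\ln\frac{x+\tilde x}{x+q},\qquad {\cal E}\to\frac{\pi^2}{2}\quad(\tilde x\to\infty).
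\ee
The solution, as one checks by differentiation, is
\be
{\cal E}={\rm Li}_2\Big(\frac{x-q}{x+\tilde x}\Big)+{\rm Li}_2\Big(\frac{\tilde x-q}{x+\tilde x}\Big)+\ln\frac{x+q}{x+\tilde x}\,\ln\frac{\tilde x+q}{x+\tilde x}+\frac{\pi^2}{3}.
\ee
This function is familiar from the exchange of a conformally coupled scalar \cite{AHM}.

In $I_{\rm o}$, the substitution $z=v\tilde z$ shows that the region $z<\tilde z$ contributes $\sin\pi\delta$ times
\be
\Gamma(2\delta)\int_0^1\dd v\,v^{\delta-1}\big[\tilde x+q+v(x-q)\big]^{-2\delta}
=\Gamma(2\delta)\Big[\frac1\delta-2\ln(\tilde x+q)+{\cal O}(\delta)\Big].
\ee
Subtracting the other region, we find the limit $\pi\ln[(x+q)/(\tilde x+q)]$. Finally, the integral in Eq.~(\ref{TWmass}) behaves as $\prod_aP(k_a)/(2\delta)$. Altogether,
\begin{align}
\frac{\Delta T^{m_1m_2m_3m_4}}{\prod_aP(k_a)}={}&\Big[-q\chi\,\Re\Xi\;{\cal D}_{12}{\cal D}_{34}\,{\cal E}+i\pi\Upsilon\,\Im\Xi\,\big(L_{12}-L_{34}\big)\Big]\nonumber\\
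&+(2\leftrightarrow3)+(2\leftrightarrow4)-i\pi\Upsilon\,\omega_{m_1m_2m_3m_4},
\label{closed}
\end{align}
where the permutations act on both the momenta and the indices in the bracket, and
\be
L_{ab}=\ln(k_a+k_b+q)-\frac{k_a+k_b}{k_a+k_b+q}-\frac{k_ak_b}{(k_a+k_b+q)^2}.
\ee

The three structures in Eq.~(\ref{closed}) appear one after the other as fields are added. For $\N=3$ there is a single coupling $\g_{12}$, so that $\Xi$ is real and the correction is parity-even. For $\N\geq4$ the components of $\g_{mn}$ can have different phases, and {\it photon exchange then violates parity, even with a constant axion and dilaton}. For $\N\geq5$ the five-form adds the last term, of the type found in \cite{CJPS}. The no-go theorem for massless mode functions does not apply, because it assumes infrared-convergent interactions, whereas the two terms of Eq.~(\ref{Tex}) diverge separately at late times.

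\subsection{Curvature perturbation}

Suppose that the entropy modes are converted at the end of inflation \cite{LR,RP}, so that $\R=N_\sigma Q_\sigma+N_mQ^m+\dots$, with $Q_\sigma$ the adiabatic mode. Non-linear terms do not contribute to $\Delta T$, and
\be
\Delta T_\R=N_{m_1}N_{m_2}N_{m_3}N_{m_4}\,\Delta T^{m_1m_2m_3m_4}.
\ee
If all entropy masses are equal, this vanishes by antisymmetry. We now show, in the regime of Sec.~\ref{sec:entropy}, that it does not vanish in two cases with distinct masses.

Consider first three fields. With $\delta=\Delta_1+\Delta_2$ and
\be
Z_{ab}(z)=N_1N_2\big[y_1(k_a,z)\,y_2(k_b,z)-y_2(k_a,z)\,y_1(k_b,z)\big],
\ee
Eq.~(\ref{Tmass}) gives the full shape
\be
\Delta T_\R=|\g_{12}|^2q\chi\iint_0^\infty\frac{\dd z\,\dd\tilde z}{z\tilde z}\,Z_{12}(z)Z_{34}(\tilde z)\Big[\cos\pi\delta\;e^{-q|z-\tilde z|}-e^{-q(z+\tilde z)}\Big]+2\ {\rm perms}.
\label{TR}
\ee
To see that the three pairings do not cancel, set $\bk_{1,2}=\pm\bk+\bq/2$ and $\bk_{3,4}=\pm\bp-\bq/2$, with $\bk$ and $\bp$ not parallel, and let $q\to0$. Then $k_1-k_2\to\hat\bk\cdot\bq$ and $k_3-k_4\to-\hat\bp\cdot\bq$, while the kernel tends to $-2\sin^2(\pi\delta/2)$. We use $\partial_k[k^{-\nu}K_\nu(kz)]=-zk^{-\nu}K_{\nu+1}(kz)$ and the integral \cite{GR}
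\be
\int_0^\infty\dd x\,x^3K_\mu(x)K_\nu(x)=\frac13\prod_{\pm,\pm}\Gamma\Big(2\pm\frac\mu2\pm\frac\nu2\Big),\qquad|\mu|+|\nu|<4 .
\ee
With $d=\nu_1-\nu_2$, they give to first order in $k_1-k_2$
\be
\sin\frac{\pi\delta}{2}\int_0^\infty\frac{\dd z}{z}Z_{12}=-{\cal C}\,\frac{H^2}{c_s^2}\,\frac{k_1-k_2}{k^4}\,P_\times(k),
\ee
where $P_\times=N_1N_2\sqrt{P_1P_2}$ and
\be
{\cal C}=\frac d3\,\frac{\Gamma(4-\delta/2)}{\Gamma(1-\delta/2)}\,\Gamma\Big(\frac{3+d}2\Big)\Gamma\Big(\frac{3-d}2\Big).
\ee
The first pairing in Eq.~(\ref{TR}) is therefore
\be
2\,|\g_{12}|^2\,{\cal C}^2\,\frac{H^4}{c_s^4}\,\frac{P_\times(k)P_\times(p)}{k^4p^4}\;q\chi\,(\hat\bk\cdot\bq)(\hat\bp\cdot\bq)+{\cal O}(q^4).
\label{collapsed}
\ee
Its leading term is homogeneous of degree three in $\bq$ and {\it even} under $\bq\to-\bq$. The other two pairings exchange the fixed non-zero momenta $\bk\pm\bp$. They are smooth at $\bq=0$, so their cubic terms are odd and cannot cancel it. Thus {\it the curvature trispectrum is modified whenever $\g_{12}N_1N_2\neq0$ and $\mu_1\neq\mu_2$}. For small masses, ${\cal C}\approx\pi(\mu_2^2-\mu_1^2)/(6H^2)$.

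Consider next five fields, with $\g_{mn}=0$. Equation~(\ref{TWmass}) gives
\be
\Delta T_\R=-2i\Upsilon\,\omega_{1234}\,N_1N_2N_3N_4\,\sin\Big(\frac\pi2\sum_m\Delta_m\Big)\int_0^\infty\frac{\dd z}{z}\,\det\big[y_m(k_a,z)\big].
\label{TRodd}
\ee
The sign of the determinant follows from a standard total positivity argument \cite{Karlin}. The representation $k^{-\nu}K_\nu(kz)=\frac12\int_0^\infty\dd v\,v^{\nu-1}e^{-z(k^2v+1/v)/2}$ shows that it is a positive multiple of
\be
\int_{0<v_1<\dots<v_4}\prod_b\frac{\dd v_b}{v_b}\,e^{-z/(2v_b)}\;\det\big[v_b^{\nu_m}\big]\,\det\big[e^{-zk_a^2v_b/2}\big].
\ee
A non-trivial combination of four distinct real exponentials has at most three real zeros. If the $\nu_m$ are distinct and the $k_a$ are distinct, neither determinant can therefore vanish, and the integrand has the same sign for all $v_b$ and $z$. Hence, for distinct masses and $\omega_{1234}N_1N_2N_3N_4\neq0$, {\it the curvature trispectrum has a non-zero parity-odd part in every non-planar configuration with distinct $k_a$}. The external fields are massive here, and the resulting tilt of $\R$ places this case outside the scale-invariant setting of \cite{LTWX,CJPS}.

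\section{Amplitude in a warped throat}
\label{sec:throat}

In a given compactification the couplings are fixed by the geometry. The normalized entropy perturbations ${\cal S}^m=c_sHQ^m/\dot\sigma$ have the same spectrum as the adiabatic curvature perturbation \cite{LRST}. By Eq.~(\ref{closed}), $\Delta T_{\cal S}/P_{\cal S}^3$ is a sum of dimensionless shapes multiplied by $\Xi\,\dot\sigma^2/(2c_s^4)$ or by $\omega\,\dot\sigma^2/(2c_s^4)$.

As an example, take the Klebanov-Tseytlin throat \cite{KT,HKO} with $M$ units of R-R flux, absorbing the constant dilaton in $T_3$ and in the R-R forms. In an orthonormal frame $(\dd r,e^\psi,e^1,\dots,e^4)$ of the conifold,
\be
\frac{F_3+iH_3}{\sqrt{T_3}}=\frac{9g_sM\alpha'}{2r^3}\,(e^\psi\pm i\,\dd r)\wedge(e^1\wedge e^2-e^3\wedge e^4),\qquad
h=\frac{81(g_sM\alpha')^2}{8r^4}\ln\frac r{r_s},
\ee
where the sign depends on conventions. Even a purely radial trajectory has $\g_{12}=-\g_{34}\neq0$, and hence $n_*=4$. Using $f\dot\sigma^2=1-c_s^2$, we find
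\be
\frac{|\g_{12}|^2\dot\sigma^2}{2c_s^4}=\frac{1-c_s^2}{c_s^4\,\ln(r/r_s)}\Big(\frac{\dot r}{Hr}\Big)^2 .
\label{amp3}
\ee
All components of $\g_{mn}$ are then real multiples of one another. If instead the velocity is tilted by an angle $\vartheta$ towards $e^1$, and $\perp$ is the direction normal to it in the same plane, then $\g_{\psi2}/\g_{\perp2}=\pm i\sin\vartheta$. Angular motion thus switches on the parity-odd exchange.

The five-form is fixed by self-duality. In backgrounds with $|{\cal V}|=1/h$ \cite{GKP}, its magnetic part is $\pm T_3*_6\dd h$, which in terms of the fields $\phi^I$ reads $\tF_{IJKLM}=\pm\epsilon_{IJKLMN}\partial^Nf$. For $f=N/(2\pi^2\phi^4)$ this reproduces the force, with coefficient $N/(12\pi^2)$, found in \cite{TZ}. It follows that
\be
\frac{\omega_{mnpr}\,\dot\sigma^2}{2c_s^4}=\pm\frac{1-c_s^2}{2c_s^4}\,\frac{\dot\sigma}{H}\,\epsilon_{mnprl}\,\frac{f_{,l}}{f},
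\label{amp5}
\ee
which is non-zero exactly when the warp factor has a gradient transverse to the trajectory.

The trispectrum of $S_0$ is of order $c_s^{-4}$ \cite{MAKT,MAK}. The flux terms share this enhancement, but Eqs.~(\ref{amp3}) and (\ref{amp5}) show that they are subleading when the geometry varies little over the distance covered in one e-fold. For the curvature perturbation they are further reduced by the mass splittings. On the other hand, $S_0$ conserves parity, so that the flux terms are the only source of a parity-odd trispectrum at tree level.

\section{Conclusions}
\label{sec:conclusion}

We have determined when the bulk forms affect the perturbations of multi-field DBI inflation at tree level. The first modified correlator has $n_*=\min\{2w_3,w_5\}$ points. The cancellation found in \cite{LRS} therefore extends to all orders for two fields, and generically stops at third order for three fields or more. These statements hold for any trajectory and sound speed, and for any dilaton and axion profiles.

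When $n_*=4$, Eqs.~(\ref{Tex})--(\ref{total}) give the whole correction to the trispectrum. In the de Sitter limit it takes the closed form (\ref{closed}) for massless entropy modes. It reaches the curvature perturbation through Eqs.~(\ref{TR}) and (\ref{TRodd}) when the entropy masses differ, with shapes that vanish in equilateral configurations and that can violate parity.

We have treated the bulk as fixed and have not computed loops. Nor have we constructed a stabilized compactification with several light entropy modes, and the amplitudes of Sec.~\ref{sec:throat} should not be read as a forecast of detectability. The general expression (\ref{Tex}) also covers a rolling axion or dilaton, for which the exchanged photon can be amplified, and it would be interesting to evaluate it in that case.

\end{document}
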